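\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\es}{\mathcal S}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bBMO}{\overline{\mathrm{BMO}}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title[BMO estimates under perfect slip]{A short proof of global BMO and continuity estimates for planar non-Newtonian fluids with perfect slip}
\author{Claude}
\date{Autonomous unpublished manuscript}
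\subjclass[2020]{35B65, 35J60, 35Q35, 76D03}

\begin{document}

\begin{abstract}
We give a short proof of the global BMO, Campanato and H\"older estimates of M\'acha and Schwarzacher for the planar generalized Stokes system with Orlicz growth and perfect slip boundary conditions. One induction over scales treats shear thinning and shear thickening fluids together. It needs no Caccioppoli or reverse H\"older inequality for the solution, and it does not separate degenerate from non-degenerate scales. The only regularity theorem used is the interior decay estimate for the homogeneous system.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with outer unit normal $\nu$ and unit tangent $\tau$. We consider a velocity $u$ and a pressure $\pi$ of mean zero that solve
\begin{gather}
-\diver\es(Du)+\nabla\pi=-\diver F,\qquad \diver u=0\qquad\text{in }\Omega,\label{em}\\
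u\cdot\nu=0,\qquad [\es(Du)\nu]\cdot\tau=0=[F\nu]\cdot\tau\qquad\text{on }\partial\Omega.\label{slip}
\end{gather}
Here $(\nabla u)_{ij}=\partial_ju_i$, and $Du$ is the symmetric part of $\nabla u$. The model stress tensors are
\begin{equation}\label{power}
\es(P)=\mu_0|P|^{p-2}P\quad\text{and}\quad \es(P)=\mu_0(1+|P|^2)^{\frac{p-2}2}P,\qquad \mu_0>0,\quad 1<p<\infty .
\end{equation}
A \emph{tangential rigid motion} is a field $u_0$ with $Du_0=0$ in $\Omega$ and $u_0\cdot\nu=0$ on $\partial\Omega$. Such a field can be added to any solution. It is zero unless $\Omega$ is a disc or an annulus.

M\'acha and Schwarzacher \cite{MS} proved that the mean oscillations of $F$ control those of the solution up to the boundary. Our purpose is to prove this more simply. For power law fluids the result contains the following Schauder estimate.

\begin{theorem}\label{thm:power}
Let $\es$ be one of the laws \eqref{power}, and write $|\es(P)|=\Phi'(|P|)$. Let $\gamma=\gamma(p)$ be the exponent of Theorem~\ref{thm:decay}, and let
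\[
0<\alpha<\min\Big\{1,\frac1{p-1},\frac{2\gamma}p\Big\},\qquad \tilde\alpha=\min\{\alpha,\alpha(p-1)\}.
\]
Suppose that $\partial\Omega\in C^{2,\alpha}$ and that $F\in C^{\alpha(p-1)}(\overline\Omega)$ satisfies $[F\nu]\cdot\tau=0$ on $\partial\Omega$. Then for every weak solution there is a tangential rigid motion $u_0$ with
\[
\Phi'\big(\|\nabla(u-u_0)\|_{C^{\tilde\alpha}(\overline\Omega)}\big)+\|\pi\|_{C^{\tilde\alpha}(\overline\Omega)}\le C\|F\|_{C^{\alpha(p-1)}(\overline\Omega)},
\]
and $[Du\,\nu]\cdot\tau=0$ at every boundary point.
\end{theorem}

For the linear Stokes system one can take $\gamma=1$, so every $\alpha\in(0,1)$ is allowed.

We recall the background. BMO estimates for the $p$-Laplace system with $p>2$ are due to DiBenedetto and Manfredi \cite{DM}. Diening, Kaplick\'y and Schwarzacher treated all $p>1$ and Orlicz growth in \cite{DKS12}. Building on \cite{DK}, they obtained the interior estimates for \eqref{em} in \cite{DKS14}. Global estimates for the $p$-Laplace system with Dirichlet data are in \cite{BCDS}. Under perfect slip, higher integrability was shown by M\'acha and Tich\'y \cite{MT}, and the linear Sobolev theory in rough domains is developed in \cite{ANS,BS}. We know of no proof of the results below other than that of \cite{MS}.

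\subsection{Main assumptions}

We write $a\sim b$ if $a\le Cb$ and $b\le Ca$. A function $f$ is \emph{almost increasing} if $f(s)\le Cf(t)$ for $s\le t$, and \emph{almost decreasing} if $f(t)\le Cf(s)$ for $s\le t$.

\begin{ass}[Stress tensor]\label{ass:S}
We have $\es(P)=\Phi'(|P|)P/|P|$, where $\Phi\in C^1[0,\infty)\cap C^2(0,\infty)$ is an N-function with $\Phi'(t)\sim t\Phi''(t)$. Moreover, $\Phi''$ is almost decreasing (\emph{shear thinning}) or almost increasing (\emph{shear thickening}). We fix \emph{indices} $1<p\le q<\infty$, which always exist, such that
\[
\Phi(st)\le C\max\{s^p,s^q\}\Phi(t)\qquad (s,t\ge0).
\]
\end{ass}

Let $\Phi^*$ be the conjugate of $\Phi$. Let $W^{1,\Phi}_\nu$ be the space of fields in $W^{1,\Phi}(\Omega;\R^2)$ with zero normal trace.

\begin{definition}
A \emph{weak solution} is a pair $(u,\pi)\in W^{1,\Phi}_\nu\times L^{\Phi^*}(\Omega)$ with $\diver u=0$, $\int_\Omega\pi=0$ and
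\[
\int_\Omega\es(Du):D\varphi-\int_\Omega\pi\diver\varphi=\int_\Omega F:\nabla\varphi\qquad\text{for all }\varphi\in W^{1,\Phi}_\nu .
\]
\end{definition}

We write $\mean f_U=\fint_Uf$ for averages. Cubes $Q$ are parallel to the axes, and $Q_{x,r}$ has centre $x$ and side $r$.

\begin{definition}[\cite{MS}]
For a non-decreasing $\omega:(0,\infty)\to(0,\infty)$ and integrable $f$, $F$, set
\begin{align*}
\|f\|_{\BMO_\omega}&=\sup_{Q\subset\Omega}\frac1{\omega(\diam Q)}\fint_Q|f-\mean f_Q|,\\
\|F\|_{\bBMO_\omega}&=\|F\|_{\BMO_\omega}+\sup_{x\in\partial\Omega,\ r>0}\frac1{r^2\omega(r)}\int_{Q_{x,r}\cap\Omega}\big|[F(y)\nu(x)]\cdot\tau(x)\big|\,dy .
\end{align*}
The subscript is dropped when $\omega\equiv1$.
\end{definition}

The weight $\omega$ will measure the solution. It determines a modulus $\sigma$ for the boundary and a weight $\eta$ for $F$. These, and an exponent $m\ge2$, are given by the table
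\[
\begin{array}{l|ccc}
 & m&\sigma&\eta\\ \hline
\text{shear thinning}&p'&\omega^{1/(p-1)}&\omega\\
\text{shear thickening}&q&\omega&\omega^{q-1}
\end{array}
\]

\begin{ass}[Weight]\label{ass:w}
The weight $\omega$ is non-decreasing and bounded, and we normalize it so that $\omega\le1$. With $\gamma\in(0,1]$ from Theorem~\ref{thm:decay}, there are $c_0\ge1$ and $0<\beta<2\gamma/m$ such that
\begin{equation}\label{om}
\omega(\theta r)\ge c_0^{-1}\theta^\beta\omega(r)\qquad(r>0,\ 0<\theta<1).
\end{equation}
\end{ass}

\begin{ass}[Domain]\label{ass:dom}
The domain is of class $C^{2,\sigma}$ in the following sense. There are $r_\Omega,L>0$ such that for each $x\in\partial\Omega$, in orthonormal coordinates with origin $x$ and $e_2=-\nu(x)$,
\[
\Omega\cap B_{r_\Omega}=\{y\in B_{r_\Omega}:y_2>h_x(y_1)\}.
\]
Here $h_x\in C^{1,1}(-r_\Omega,r_\Omega)$, $h_x(0)=h_x'(0)=0$, and almost everywhere
\[
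|h_x''|\le L,\qquad |h_x''(s)-h_x''(t)|\le L\sigma(|s-t|).
\]
For $\omega\equiv1$ this says only that $\Omega$ is a $C^{1,1}$ domain.
\end{ass}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:S}, \ref{ass:w} and \ref{ass:dom} hold. Let $\|F\|:=\|F\|_{\bBMO_\eta}$ be finite, and let $(u,\pi)$ be a weak solution.
\begin{enumerate}
\item[(a)] In the shear thinning case,
\begin{equation}\label{thin}
\|\es(Du)\|_{\bBMO_\omega}+\|\pi\|_{\BMO_\omega}\le C\|F\| .
\end{equation}
\item[(b)] In the shear thickening case there is a tangential rigid motion $u_0$ with
\begin{equation}\label{thick}
\|Du\|_{\bBMO_\omega}+\|\nabla u\|_{\BMO_\omega}+\|\nabla(u-u_0)\|_{\bBMO}\le C(\Phi')^{-1}(\|F\|).
\end{equation}
\item[(c)] If $\int_0^1\omega(r)\,dr/r<\infty$, then both estimates hold in both cases.
\end{enumerate}
The constant depends only on $\Omega$, $\omega$, and the constants in the assumptions and in Theorem~\ref{thm:decay}.
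\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} comprises the four global theorems \cite[Theorems 1.11--1.14]{MS}, and Theorem~\ref{thm:power} corresponds to \cite[Theorem 1.4]{MS}. Numbers refer to the arXiv version, where ``almost decreasing'' in the two global shear thickening theorems is a misprint. Our formulation differs in three points.

(i) In \cite{MS} the left side of \eqref{thick} is written as $\|\nabla u\|_{\bBMO_\omega}$. This has to be corrected. For $u\in C^1(\overline\Omega)$, differentiating $u\cdot\nu=0$ and using \eqref{slip} shows that $|[\nabla u\,\nu]\cdot\tau|$ is $|u\cdot\tau|$ times the absolute curvature. So if $\omega(0+)=0$, that seminorm is infinite whenever the fluid moves along a curved part of the wall. For $\omega\equiv1$ it is controlled by \eqref{thick}, and a rotating disc with $F=0$ shows that $u_0$ must be subtracted.

(ii) The bound on $\beta$ in \cite{MS} is $2\gamma/\max\{2,p'\}$, with an unspecified decay exponent $\gamma$. For shear thinning fluids this is our bound. For shear thickening fluids our range contains theirs once their $\gamma$ is taken to be $2/q$ times ours, which is again a decay exponent. The factor $2/q$ is the cost of passing from $V(Du)$, defined below, to $Du$. The same dependence on $q$ occurs in \cite[Lemma 5.4]{MS}.

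(iii) In \cite[Theorem 1.4]{MS}, $t^{p-1}$ stands in place of $\Phi'(t)$. That form follows from ours, except for the second law in \eqref{power} with $p<2$. There it fails: take $u=\epsilon v$, $\pi=0$ and $F=\es(\epsilon Dv)$ for a nonzero solenoidal $v\in C_c^\infty(\Omega)$, and let $\epsilon\to0$.

The local theorems that serve as intermediate steps in \cite{MS} are not needed here. We do not reprove them, nor do we discuss the examples of \cite{MS}.
\end{remark}

\subsection{Technical novelties}

Comparison with a homogeneous solution controls the energy excess $\fint|V(Du)-V(P)|^2$, where $P$ is a constant matrix and
\[
V(P)=\sqrt{\Phi'(|P|)|P|}\,\frac P{|P|}.
\]
In \cite{DKS12,DKS14,MS} the quantity that is iterated is instead an $L^1$ oscillation. Returning from it to the energy at every scale requires a reverse H\"older inequality, whose boundary version occupies \cite[Section 3]{MS}. The two classes of fluids are then handled separately, each by an alternative between degenerate and non-degenerate scales.

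We keep the energy excess and propagate the inequality
\[
\fint|V(Du)-V(P)|^2\le G_P(\omega(r))
\]
from one radius to the next, where $G_P$ is an N-function shifted by $P$. In one step the shift moves by at most a fixed multiple of the argument $\omega(r)$. This changes $G_P(\omega(r))$ only by a fixed factor, whether or not the scale is degenerate. We pass to $L^1$ once, at the end, by Jensen's inequality. The same step serves in the interior, so the inhomogeneous interior theorem of \cite{DKS14} is not used either.

Several ingredients are borrowed. The flattening and the idea of a curvature corrector come from \cite{MT,MS}. We write the flattening as a Piola transform, as in \cite{ANS}, and the corrector then becomes a linear shear. Reflection at a flat wall is classical; see \cite{BCG,MS}. Induction over scales after a smallness normalization follows the scheme of Caffarelli \cite{Caf}. Iterations in which the shift changes at each step also occur in partial regularity theory, for example in \cite{FILV}.

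Section~\ref{sec:pre} collects the tools. Section~\ref{sec:flat} flattens the boundary, Section~\ref{sec:comp} proves the induction step, and Section~\ref{sec:osc} iterates it.

\section{Preliminaries}\label{sec:pre}

Constants $C$ have the dependence stated in Theorem~\ref{thm:main}. For $x\in\overline\Omega$ put $\Omega_r(x)=\Omega\cap B_r(x)$. For a vector field $\varphi$ we abbreviate
\[
|\varphi|_r=|\nabla\varphi|+|\varphi|/r .
\]
Fix $r_*\le\min\{1,1/L,r_\Omega/4\}$ so small that each $\Omega_r(x)$ with $r\le4r_*$ is star-shaped with respect to a disc of radius $r/8$. This is possible because at small scales the boundary is a graph of small slope.

By \eqref{om}, the weights $\omega,\sigma,\eta$ are doubling. Moreover
\begin{equation}\label{lower}
r^\beta\le C\omega(r),\qquad r\le C\sigma(r)\qquad(0<r\le1).
\end{equation}
The first bound follows from \eqref{om}. For the second, subdividing $(-r_\Omega,r_\Omega)$ shows that the essential oscillation of $h_x''$ is at most $C\sigma(r)/r$. This oscillation is positive for some $x$. Otherwise, near a point of nonzero curvature, $\partial\Omega$ would be a parabola with a vertex at each of its points.

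\subsection{Orlicz functions}

Call an N-function $\psi$ \emph{regular} if $\psi$ and $\psi^*$ satisfy the $\Delta_2$ condition. We use without comment that then $\psi(s+t)\le C\psi(s)+C\psi(t)$, and that $\psi(\lambda t)\le\lambda\psi(t)$ for $\lambda\le1$. In particular, $\psi(s)\le C\psi(t)$ with $C\ge1$ implies $s\le Ct$. Young's inequality reads $st\le\mu\psi(s)+C_\mu\psi^*(t)$ for $\mu>0$.

For $a\ge0$ the shifted N-function $\Phi_a$ is defined by $\Phi_a'(t)=\Phi'(a+t)\,t/(a+t)$. We write $\Phi_a^*$ for its conjugate. The following algebraic facts are standard; see \cite{DE} and \cite[Section 2.2]{DKS14}. The functions $\Phi_a$ are regular uniformly in $a$, and $\Phi^*$ has indices $q',p'$. With $a^*=\Phi'(a)$,
\begin{equation}\label{shift}
\Phi_a(t)\sim\frac{\Phi(a+t)}{(a+t)^2}\,t^2,\qquad
\Phi_a^*(t)\sim\frac{\Phi^*(a^*+t)}{(a^*+t)^2}\,t^2,\qquad
\Phi^*(a^*)\sim\Phi(a)\sim aa^* .
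\end{equation}
For all matrices $P,P'$,
\begin{gather}
\begin{aligned}
(\es(P)-\es(P')):(P-P')&\sim|V(P)-V(P')|^2\\
&\sim\Phi_{|P|}(|P-P'|)\sim\Phi^*_{|P|}(|\es(P)-\es(P')|),
\end{aligned}\label{equiv}\\
|\es(P)-\es(P')|\sim\Phi''(|P|+|P'|)\,|P-P'| .\label{Slip}
\end{gather}

To treat both classes of fluids at once, we define $Z$, $\Psi$ and $G_P$ by
\[
\begin{array}{l|ccc}
 & Z(P)&\Psi&G_P\\ \hline
\text{shear thinning}&\es(P)&\Phi^*&\Phi^*_{|P|}\\
\text{shear thickening}&P&\Phi&\Phi_{|P|}
\end{array}
\]
In both cases $\Psi$ has upper index $m$, $\Psi^*$ has lower index $m'$, and
\begin{equation}\label{G}
G_P(t)\sim\frac{\Psi(|Z(P)|+t)}{(|Z(P)|+t)^2}\,t^2,\qquad
|V(P)-V(P')|^2\sim G_P(|Z(P)-Z(P')|).
\end{equation}
Also $\Phi(a)/a^2\sim\Phi''(a)$ and $\Phi^*(a^*)/(a^*)^2\sim1/\Phi''(a)$. Hence in both cases $\Psi(t)/t^2$ is almost increasing and $\Psi^*(t)/t^2$ is almost decreasing. This confirms that $m\ge2$, and therefore $\beta<1$.

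\begin{lemma}\label{lem:G}
Let $t,r>0$ and $0<\lambda\le1$.
\begin{enumerate}
\item[(a)] $\lambda^mG_P(t)\le CG_P(\lambda t)$.
\item[(b)] If $|Z(P)-Z(P')|\le Mt$, then $G_P(t)\le C_MG_{P'}(t)$.
\item[(c)] $\Phi_{|P|}(\lambda|P|)+\Phi^*_{|P|}(\lambda|\es(P)|)\le CG_P(\lambda|Z(P)|)$.
\item[(d)] If $\Phi'(1)=1$, then $\Phi_{|P|}(\sigma(r))+\Phi^*_{|P|}(\eta(r))\le CG_P(\omega(r))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=|Z(P)|$ and $\ell=(z+\lambda t)/(z+t)\in[\lambda,1]$. By \eqref{G}, $\ell^{m-2}\lambda^2G_P(t)\le CG_P(\lambda t)$, which gives (a). In (b) we have $z+t\sim|Z(P')|+t$, so \eqref{G} applies again. In (c) all three terms are comparable to $\lambda^2\Phi(|P|)$ by \eqref{shift}.

In (d), write $\omega=\omega(r)\le1$. One term on the left equals $G_P(\omega)$. The other has argument $\omega^{m-1}$. By \eqref{shift}, the monotonicity properties above and $\Psi(1)\sim\Psi^*(1)\sim1$, it is at most
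\[
C\Psi^*(\omega^{m-1})\le C\omega^{(m-1)m'}=C\omega^m\le C\Psi(\omega)\le CG_P(\omega).\qedhere
\]
\end{proof}

\subsection{Local solutions in discs and half discs}

Let $U$ be a disc or a half disc $B_r^+=B_r(0)\cap\{x_2>0\}$, and let $\theta U$ be its dilate about the centre. Let $X(U)$ consist of the solenoidal fields $w\in W^{1,\Phi}(U;\R^2)$, with $w_2=0$ on the flat side if $U$ is a half disc. Let $X_0(U)$ consist of those that also vanish on the circular part of $\partial U$. A matrix is \emph{admissible} for a disc if it is symmetric, and for a half disc if it is diagonal. We call $v\in X(U)$ a \emph{homogeneous solution} if
\[
\int_U\es(Dv):D\varphi=0\qquad\text{for all }\varphi\in X_0(U).
\]

\begin{theorem}[{\cite[Theorem 3.8]{DKS14}}]\label{thm:decay}
There are $\gamma\in(0,1]$ and $C$, depending only on the constants in Assumption~\ref{ass:S}, such that every homogeneous solution $v$ in a disc $B$ satisfies
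\[
\fint_{\theta B}|V(Dv)-\mean{V(Dv)}_{\theta B}|^2\le C\theta^{2\gamma}\fint_B|V(Dv)-\mean{V(Dv)}_B|^2\qquad(0<\theta\le1).
\]
\end{theorem}

Any $\gamma\in(0,1]$ for which this estimate holds may be used in this paper.

Let $\mathsf R=\operatorname{diag}(1,-1)$. A Sobolev field $f$ on $B_r^+$ with $f_2=0$ on the flat side extends to a Sobolev field on $B_r$ by the \emph{reflection} $f(\mathsf Rx)=\mathsf Rf(x)$. The diagonal entries of its gradient are even in $x_2$, and the other entries are odd.

\begin{lemma}\label{lem:hom}
Let $v$ be a homogeneous solution in a disc or half disc $U$. Let $P$ be admissible and $0<\theta<1$. Then there is an admissible $P'$ with
\[
|V(P')-V(P)|^2+\theta^{-2\gamma}\fint_{\theta U}|V(Dv)-V(P')|^2\le C\fint_U|V(Dv)-V(P)|^2,
\]
where $C$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
For a disc, define $P'$ by $V(P')=\mean{V(Dv)}_{\theta U}$. Theorem~\ref{thm:decay} bounds the second term. It also bounds the difference of the means of $V(Dv)$ over $2^{-j}U$ and $sU$, for $2^{-j-1}\le s\le2^{-j}$, by $C2^{-j\gamma}(\fint_U|V(Dv)-V(P)|^2)^{1/2}$. Summing over $j$ bounds the first term.

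For a half disc, reflect $v$. If $\varphi\in X_0(B_r)$, then $\varphi+\mathsf R\varphi\circ\mathsf R\in X_0(B_r^+)$, and so
\[
\int_{B_r}\es(Dv):D\varphi=\int_{B_r^+}\es(Dv):D(\varphi+\mathsf R\varphi\circ\mathsf R)=0 .
\]
Thus the first case applies. By parity, $P'$ is diagonal and the averages over discs equal those over half discs.
\end{proof}

\subsection{Korn, Poincar\'e and John--Nirenberg inequalities}

Let $\psi$ be regular and let $U$ be a bounded John domain. Then, by \cite[Section 6]{DRS},
\begin{align}
\int_U\psi\Big(\frac{|f-\mean f_U|}{\diam U}\Big)&\le C\int_U\psi(|\nabla f|),\label{poin}\\
\int_U\psi(|\nabla f-\mean{\nabla f}_U|)&\le C\int_U\psi(|Df-\mean{Df}_U|).\label{korn}
\end{align}
In \eqref{poin} the mean may be omitted if $f$ has zero boundary values. If $U\subset\Omega$, then for every non-decreasing weight $\omega$,
\begin{equation}\label{JN}
\fint_U\psi(|f-\mean f_U|)\le C\psi\big(\omega(\diam U)\|f\|_{\BMO_\omega}\big).
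\end{equation}
For $\psi(t)=t^s$, $1\le s<\infty$, this is the John--Nirenberg inequality on John domains \cite{St}. The general case follows because $\psi(\lambda t)\le C(1+\lambda^s)\psi(t)$ for some $s$. All these constants depend only on the John constant and the $\Delta_2$ constants. They are therefore uniform over cubes, discs, half discs and the sets $\Omega_r(x)$ with $r\le4r_*$.

\begin{lemma}\label{lem:korn}
Let $\psi$ be regular.
\begin{enumerate}
\item[(a)] If $f\in W^{1,\psi}(B_r^+;\R^2)$ and $f_2=0$ on the flat side, then $\int_{B_r^+}\psi(|\nabla f|)\le C\int_{B_r^+}\psi(|Df|)$.
\item[(b)] If $U$ has radius $r$ and $\varphi\in X_0(U)\cap W^{1,\psi}$, then $\int_U\psi(|\varphi|_r)\le C\int_U\psi(|D\varphi|)$.
\item[(c)] For $u\in W^{1,\Phi}_\nu$ there is a tangential rigid motion $u_0$ with $\int_\Omega\Phi(|u-u_0|_1)\le C\int_\Omega\Phi(|Du|)$.
\end{enumerate}
\end{lemma}

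\begin{proof}
After reflection, the mean of the gradient over the disc is diagonal in (a) and zero in (b). It thus equals the mean of the symmetric gradient, and \eqref{korn}, \eqref{poin} and Jensen's inequality give both claims.

The same inequalities give (c) with some rigid motion $\rho$, possibly not tangential, in place of $u_0$. The rigid motions form a finite-dimensional space. So there is a tangential one with
\[
\|\rho-u_0\|_{W^{1,\infty}(\Omega)}\le C\|\rho\cdot\nu\|_{L^1(\partial\Omega)}\le C\|u-\rho\|_{W^{1,1}(\Omega)},
\]
where we used $u\cdot\nu=0$ and the trace theorem. Jensen's inequality completes the proof.
\end{proof}

The right-hand side enters the estimates for $u$ only through the next lemma.

\begin{lemma}\label{lem:F}
Let $x\in\overline\Omega$, and let $r\le2r_*$ or $r=\diam\Omega$. There is $f\ge0$ on $\Omega_r(x)$ such that
\[
\fint_{\Omega_r(x)}\Phi_a^*(f)\le C\Phi_a^*(\|F\|\eta(r)),\qquad
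\Big|\int_\Omega F:\nabla\varphi\Big|\le\int_{\Omega_r(x)}f\,|\varphi|_r
\]
for all $a\ge0$ and all $\varphi\in W^{1,\Phi}_\nu$ that vanish outside $\Omega_r(x)$.
\end{lemma}

\begin{proof}
Let $F_0=\mean F_{\Omega_{2r}(x)}$. If $z\in\partial\Omega$ and $|z-x|\le r$, then $Q_{z,r}\cap\Omega$ is a subset of $\Omega_{2r}(x)$ of comparable measure. Averaging over it, and using \eqref{JN} and the definition of $\|F\|$, we get $|[F_0\nu(z)]\cdot\tau(z)|\le C\|F\|\eta(r)$. Since $\varphi\cdot\nu=0$, the divergence and trace theorems give
\[
\Big|\int_\Omega F_0:\nabla\varphi\Big|=\Big|\int_{\partial\Omega}([F_0\nu]\cdot\tau)(\varphi\cdot\tau)\Big|\le C\|F\|\eta(r)\int_\Omega|\varphi|_r .
\]
Take $f=|F-F_0|+C\|F\|\eta(r)$ and apply \eqref{JN} again.
\end{proof}

\section{Flattening at the boundary}\label{sec:flat}

We record all errors of the flattening in the following form.

\begin{definition}
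Let $U$ be a disc or half disc of radius $r$. An \emph{approximate solution} on $U$ is a triple $(A,w,g)$ with $A\in L^\Phi(U;\R^{2\times2}_{\rm sym})$, $w\in X(U)$ and $0\le g\in L^{\Phi^*}(U)$, such that
\begin{equation}\label{approx}
\Big|\int_U\es(A):D\varphi\Big|\le\int_Ug\,|\varphi|_r\qquad\text{for all }\varphi\in X_0(U).
\end{equation}
Its \emph{excess} and \emph{defect} relative to an admissible matrix $P$ are
\[
E=\fint_U|V(A)-V(P)|^2,\qquad R=\fint_U\Big(\Phi_{|P|}(|A-Dw|)+\Phi^*_{|P|}(g)\Big).
\]
\end{definition}

Fix a boundary point, and use the coordinates and the function $h$ of Assumption~\ref{ass:dom}. Let $r\le r_*$ and
\[
T(x)=(x_1,x_2+h(x_1)),\qquad N=\nabla T=\begin{pmatrix}1&0\\h'&1\end{pmatrix}.
\]
The map $T$ preserves area, and
\begin{equation}\label{incl}
\Omega_{r/2}(0)\subset T(B_r^+)\subset\Omega_{2r}(0).
\end{equation}
For a field $\varphi$ on $T(B_r^+)$, define $\tilde\varphi$ on $B_r^+$ by $\varphi\circ T=N\tilde\varphi$. Differentiation gives
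\[
(\nabla\varphi)\circ T=N\,\nabla\tilde\varphi\,N^{-1}+h''\tilde\varphi_1\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Taking traces, we see that $\varphi$ is solenoidal exactly when $\tilde\varphi$ is. Since $\tilde\varphi_2=(\varphi_2-h'\varphi_1)\circ T$, the condition $\varphi\cdot\nu=0$ becomes $\tilde\varphi_2=0$ on the flat side. Let $J$ be the constant matrix $D(x_2e_1)$. As $|h'|\le Lr$,
\begin{equation}\label{piola}
|(D\varphi)\circ T-D\tilde\varphi-h''\tilde\varphi_1J|\le Cr|\nabla\tilde\varphi| .
\end{equation}

For a weak solution $u$ we now set
\begin{equation}\label{Aw}
A=(Du)\circ T,\qquad b=\mean{\tilde u_1}_{B_r^+},\qquad \kappa=\mean{h''}_{(-r,r)},\qquad w=\tilde u+\kappa b\,x_2e_1 .
\end{equation}
Then $w\in X(B_r^+)$ and $Dw=D\tilde u+\kappa bJ$. So the added shear accounts for the leading part of the curvature term in \eqref{piola}.

\begin{proposition}\label{prop:flat}
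After decreasing $r_*$, the following holds for $r\le r_*$. There is $g$ such that $(A,w,g)$ is an approximate solution on $B_r^+$ and, relative to every diagonal $P$,
\begin{equation}\label{defect}
R\le C\Big(rE+G_P(r|Z(P)|)+\Phi_{|P|}(|b|\sigma(r))+\Phi^*_{|P|}(\|F\|\eta(r))\Big).
\end{equation}
Moreover,
\begin{equation}\label{oscu}
\fint_{B_r^+}\Phi\Big(\frac{|\tilde u_1-b|}r\Big)\le C\fint_{B_r^+}\Phi(|A|+|b|).
\end{equation}
\end{proposition}

\begin{proof}
All averages are over $B_r^+$. Put $Y=|\nabla\tilde u|+|\tilde u_1-b|/r$. From \eqref{piola} and the identity $h''\tilde u_1-\kappa b=h''(\tilde u_1-b)+(h''-\kappa)b$ we obtain
\begin{equation}\label{point}
|D\tilde u|\le|A|+C|b|+CrY,\qquad |A-Dw|\le CrY+C|b|\sigma(r).
\end{equation}
Let $\psi=\Phi$ or $\psi=\Phi_{|P|}(r\,\cdot)$. These functions are regular uniformly in $P$ and $r$. By \eqref{poin} and Lemma~\ref{lem:korn}(a),
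\[
\fint\psi(Y)\le C\fint\psi(|D\tilde u|)\le C\fint\psi(|A|+|b|)+Cr\fint\psi(Y).
\]
For small $r_*$ the last term is absorbed. The first choice of $\psi$ then gives \eqref{oscu}. The second, with \eqref{point}, \eqref{equiv} and $r\le C\sigma(r)$, gives
\[
\fint\Phi_{|P|}(|A-Dw|)\le C\Big(rE+\Phi_{|P|}(r|P|)+\Phi_{|P|}(|b|\sigma(r))\Big).
\]

Next let $\tilde\varphi\in X_0(B_r^+)$. The corresponding $\varphi$, extended by zero, is a solenoidal field in $W^{1,\Phi}_\nu$. Hence
\[
\int_{B_r^+}\es(A):\big((D\varphi)\circ T\big)=\int_\Omega F:\nabla\varphi .
\]
We have $|(D\varphi)\circ T-D\tilde\varphi|\le Cr|\tilde\varphi|_r$ and $|\varphi|_{2r}\circ T\le C|\tilde\varphi|_r$. So \eqref{approx} holds with $g=C(r|\es(A)|+f\circ T)$, where $f$ is given by Lemma~\ref{lem:F} on $\Omega_{2r}(0)$. By \eqref{equiv},
\[
\fint\Phi^*_{|P|}(g)\le C\Big(rE+\Phi^*_{|P|}(r|\es(P)|)+\Phi^*_{|P|}(\|F\|\eta(r))\Big).
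\]
Adding the two bounds and using Lemma~\ref{lem:G}(c) proves \eqref{defect}.
\end{proof}

\section{Comparison}\label{sec:comp}

The next proposition is the induction step, both at the boundary and in the interior.

\begin{proposition}\label{prop:step}
There are $\theta,\delta\in(0,1)$ and $C_1\ge1$ with the following property. Let $(A,w,g)$ be an approximate solution on a disc or half disc $U$ of radius $r$. Suppose that, for some admissible $P$ and some $M>0$,
\[
E\le G_P(M\omega(r)),\qquad R\le\delta\,G_P(M\omega(r)).
\]
Then there is an admissible $P'$ with
\[
|Z(P')-Z(P)|\le C_1M\omega(r),\qquad \fint_{\theta U}|V(A)-V(P')|^2\le G_{P'}(M\omega(\theta r)).
\]
\end{proposition}

\begin{proof}
Write $t=M\omega(r)$. In this proof the constants $C$ do not depend on $\theta$ or $\delta$.

Let $v$ minimize $\int_U\Phi(|Dv|)$ over $w+X_0(U)$. It exists by Lemma~\ref{lem:korn}(b) and the direct method, and it is a homogeneous solution. Put $\varphi=w-v$ and $I=\fint_U|V(A)-V(Dv)|^2$. Since $A-Dv=D\varphi+(A-Dw)$, it follows from \eqref{equiv} and \eqref{approx} that
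\begin{equation}\label{test}
I\le C\fint_Ug\,|\varphi|_r+C\fint_U|\es(A)-\es(Dv)|\,|A-Dw| .
\end{equation}
Inserting $P$ and $\es(P)$ and using \eqref{equiv}, we find
\[
\fint_U\Big(\Phi_{|P|}(|A-Dv|)+\Phi^*_{|P|}(|\es(A)-\es(Dv)|)\Big)\le CE+C\fint_U|V(Dv)-V(P)|^2\le C(E+I).
\]
Lemma~\ref{lem:korn}(b) then gives $\fint_U\Phi_{|P|}(|\varphi|_r)\le C(E+I+R)$. So Young's inequality for $\Phi_{|P|}$ turns \eqref{test} into
\[
I\le\mu(E+I)+C_\mu R\qquad\text{for every }\mu>0.
\]
Given $\theta$, take $\mu=\theta^4/4$, and then $\delta$ with $C_\mu\delta\le\theta^4/4$. This yields $I\le\theta^4G_P(t)$.

Let $P'$ be the matrix of Lemma~\ref{lem:hom}. By \eqref{G},
\[
G_P(|Z(P')-Z(P)|)\le C(E+I)\le CG_P(t).
\]
Hence $|Z(P')-Z(P)|\le C_1t$, with $C_1$ independent of $\theta$. Lemma~\ref{lem:G}(b) now gives $G_P(t)\le CG_{P'}(t)$. Using $\gamma\le1$ and Lemma~\ref{lem:G}(a), we conclude that
\begin{align*}
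\fint_{\theta U}|V(A)-V(P')|^2&\le2\theta^{-2}I+C\theta^{2\gamma}(E+I)\\
&\le C\theta^{2\gamma}G_{P'}(t)\le C\theta^{2\gamma-m\beta}G_{P'}(c_0^{-1}\theta^\beta t).
\end{align*}
As $m\beta<2\gamma$, we can fix $\theta$ with $C\theta^{2\gamma-m\beta}\le1$. Finally, $c_0^{-1}\theta^\beta t\le M\omega(\theta r)$ by \eqref{om}.
\end{proof}

\section{Oscillation estimates}\label{sec:osc}

From now on $\theta$, $\delta$ and $C_1$ are fixed, and constants may depend on them.

\subsection{Rescaling}

Replace $u$ by $u-u_0$, with $u_0$ from Lemma~\ref{lem:korn}(c). This is a weak solution with the same $\pi$ and $F$. Let $\varepsilon\in(0,1)$ be a constant to be chosen below, and take any $\lambda>0$ with $\|F\|\le\varepsilon\Phi'(\lambda)$. Replace $u$, $\pi$, $F$ and $\Phi(t)$ by
\[
\frac u\lambda,\qquad\frac\pi{\Phi'(\lambda)},\qquad\frac F{\Phi'(\lambda)},\qquad\frac{\Phi(\lambda t)}{\lambda\Phi'(\lambda)} .
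\]
This preserves the system and the constants in Assumption~\ref{ass:S}, Theorem~\ref{thm:decay} and Lemma~\ref{lem:korn}(c). So we may assume
\begin{equation}\label{norm}
\Phi'(1)=1,\qquad\|F\|\le\varepsilon .
\end{equation}
It suffices to bound the left sides of \eqref{thin} and \eqref{thick} by a constant. Indeed, scaling back turns these bounds into $C\Phi'(\lambda)$ and $C\lambda$. We may then let $\lambda$ decrease to $(\Phi')^{-1}(\|F\|/\varepsilon)\le C_\varepsilon(\Phi')^{-1}(\|F\|)$.

Test the system with $u$. Lemma~\ref{lem:korn}(c) and Lemma~\ref{lem:F} with $r=\diam\Omega$ give
\[
\int_\Omega\Phi(|u|_1)\le C\int_\Omega F:\nabla u\le C\int_\Omega f\,|u|_1 .
\]
By Young's inequality,
\begin{equation}\label{energy}
\int_\Omega\Phi(|u|+|\nabla u|)\le C\Phi^*(\varepsilon)\le C\varepsilon .
\end{equation}

\subsection{Boundary points}

Fix a boundary point. Let $r_k=\theta^kr_0$, and let $b_k$, $\kappa_k$, $w_k$ be the quantities \eqref{Aw} for the radius $r_k$.

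\begin{proposition}\label{prop:bdry}
There are $r_0\in(0,r_*]$ and $\varepsilon_0>0$, independent of the boundary point, such that the following holds under \eqref{norm} with $\varepsilon\le\varepsilon_0$. For every $k\ge0$ there is a diagonal matrix $P_k$ with
\begin{equation}\label{ind}
E_k\le G_{P_k}(\omega(r_k)),\qquad|Z(P_k)|\le C_1k,\qquad|b_k|\le r_0^{1/2},
\end{equation}
and $R_k\le\delta\,G_{P_k}(\omega(r_k))$. Here $E_k$ and $R_k$ are the excess and defect on $B_{r_k}^+$ relative to $P_k$.
\end{proposition}

\begin{proof}
The constants in this proof do not depend on $r_0$, $\varepsilon$ or $k$. Take $P_0=0$. Whatever $r_0$ is, \eqref{energy} allows us to choose $\varepsilon_0\le r_0$ so small that $E_0\le G_0(\omega(r_0))$ and $|b_0|\le r_0$.

Suppose that \eqref{ind} holds up to the index $k$. By \eqref{lower} and $\beta<1$,
\[
r_k|Z(P_k)|\le Ck\,r_k^{1-\beta}\omega(r_k)\le Cr_0^{1-\beta}\omega(r_k).
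\]
So \eqref{defect} and Lemma~\ref{lem:G}(d) give
\[
R_k\le C\big(r_0+r_0^{1-\beta}+r_0^{1/2}+\varepsilon\big)G_{P_k}(\omega(r_k))\le\delta\,G_{P_k}(\omega(r_k))
\]
if $r_0$ is small. Proposition~\ref{prop:step} with $M=1$ provides a diagonal $P_{k+1}$ that satisfies the first two bounds in \eqref{ind}.

It remains to bound $b_{k+1}$. For $j\le k$, \eqref{ind} and \eqref{G} imply
\[
\fint_{B_{r_j}^+}\Phi(|A|)\le C\big(E_j+|V(P_j)|^2\big)\le C\Psi(|Z(P_j)|+1)\le C(1+j)^m .
\]
Together with \eqref{oscu} and $t\le C(1+\Phi(t))$, this gives
\[
|b_{j+1}-b_j|\le\theta^{-2}\fint_{B_{r_j}^+}|\tilde u_1-b_j|\le Cr_j(1+j)^m .
\]
Therefore $|b_{k+1}|\le r_0+Cr_0\sum_{j\ge0}\theta^j(1+j)^m\le r_0^{1/2}$ if $r_0$ is small.
\end{proof}

\subsection{Arbitrary points}

If $B_r(x)\subset\Omega$ and $r\le r_*$, then $(Du,u,f)$ is an approximate solution on $B_r(x)$, with $f$ from Lemma~\ref{lem:F}. By Lemma~\ref{lem:G}(d), its defect relative to any symmetric $P$ satisfies
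\begin{equation}\label{intdef}
R\le C\varepsilon\,G_P(\omega(r))\le\delta\,G_P(\omega(r))
\end{equation}
once $\varepsilon\le\varepsilon_0$ is small enough. We fix such an $\varepsilon$. Constants may now depend on $r_0$ and $\varepsilon$.

\begin{proposition}\label{prop:all}
For all $x\in\overline\Omega$ and $r>0$ there is a symmetric matrix $P$ with
\begin{equation}\label{all}
\fint_{\Omega_r(x)}|V(Du)-V(P)|^2\le G_P(C\omega(r)).
\end{equation}
If $x\in\partial\Omega$, then in addition $[P\nu(x)]\cdot\tau(x)=0$.
\end{proposition}

\begin{proof}
If $r\ge r_0/4$, take $P=0$ and use \eqref{energy}.

If $\dist(x,\partial\Omega)\le r<r_0/4$, flatten at a nearest boundary point and choose $k$ with $r_{k+1}<4r\le r_k$. By \eqref{incl}, $\Omega_r(x)$ is a subset of $T(B_{r_k}^+)$ of comparable measure. So \eqref{all} follows from \eqref{ind} with $P=P_k$. These two cases cover all $x\in\partial\Omega$.

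Now let $x\in\Omega$ and $d=\min\{\dist(x,\partial\Omega),r_0/4\}$. We have proved \eqref{all} for $r\ge d$, with some constant $M\ge1$ in place of $C$. By \eqref{intdef} and Proposition~\ref{prop:step}, it holds with the same $M$ for all radii $\theta^jd$. The radii in between cost a constant factor.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{G} and Jensen's inequality, \eqref{all} implies
\[
\fint_{\Omega_r(x)}|Z(Du)-Z(P)|\le C\omega(r).
\]
Since $Q_{x,r}\cap\Omega\subset\Omega_r(x)$ and $Z(P)$ is a scalar multiple of $P$, we obtain
\begin{equation}\label{Z}
\|Z(Du)\|_{\bBMO_\omega}\le C .
\end{equation}

Let $s=\min\{p,q'\}$, so that $\nabla u,\pi\in L^s(\Omega)$, and put $H=\es(Du)-F$. On a cube $Q\subset\Omega$ we have $\nabla\pi=\diver(H-\mean H_Q)$. Ne\v cas' inequality, the dual form of \cite[Theorem III.3.1]{Gal}, gives
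\[
\|\pi-\mean\pi_Q\|_{L^s(Q)}\le C\|H-\mean H_Q\|_{L^s(Q)} .
\]
We combine this, and likewise \eqref{korn} for $\psi(t)=t^s$, with \eqref{JN}. As $\eta\le\omega$, the result is
\begin{equation}\label{transfer}
\|\pi\|_{\BMO_\omega}\le C\|\es(Du)\|_{\BMO_\omega}+C\|F\|,\qquad\|\nabla u\|_{\BMO_\omega}\le C\|Du\|_{\BMO_\omega}.
\end{equation}

(a) This is \eqref{Z} together with \eqref{transfer}.

(b) In view of \eqref{Z} and \eqref{transfer}, only the boundary term of $\|\nabla u\|_{\bBMO}$ remains. In the coordinates at a boundary point $x$ we have $|[\nabla u\,\nu(x)]\cdot\tau(x)|=|\partial_2u_1|$, and
\[
(\partial_2u_1)\circ T=\partial_2\tilde u_1=(\nabla w_k-P_k)_{12}-\kappa_kb_k .
\]
Apply Lemma~\ref{lem:korn}(a) to the field $y\mapsto w_k(y)-P_ky$, with $\psi=\Phi_{|P_k|}=G_{P_k}$. By Proposition~\ref{prop:bdry},
\[
\fint_{B_{r_k}^+}G_{P_k}(|\nabla w_k-P_k|)\le C(E_k+R_k)\le CG_{P_k}(\omega(r_k)).
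\]
By Jensen's inequality and $|\kappa_kb_k|\le L$, the averages of $|\partial_2u_1|$ over $T(B_{r_k}^+)$ are bounded. This settles small cubes $Q_{x,r}$ by \eqref{incl}, and \eqref{energy} settles the others.

(c) Sum \eqref{JN} over the sets $\Omega_{2^{-j}r_*}(x)$ at Lebesgue points $x$. Under the Dini condition this gives
\begin{equation}\label{dini}
\|f\|_{L^\infty(\Omega)}\le C\big(\|f\|_{\BMO_\omega}+\|f\|_{L^1(\Omega)}\big).
\end{equation}
So $|Z(Du)|\le C$ by \eqref{Z} and \eqref{energy}, and hence $|Du|\le C$. On bounded intervals $\Phi''$ is bounded away from zero in the shear thinning case and bounded above in the shear thickening case. By \eqref{Slip},
\[
|P-P'|+|\es(P)-\es(P')|\le C|Z(P)-Z(P')|\qquad\text{for }|P|,|P'|\le\|Du\|_{L^\infty(\Omega)} .
\]
Thus $Du$ and $\es(Du)$ are Lipschitz functions of $Z(Du)$, and they are also bounded scalar multiples of it. So both satisfy \eqref{Z}. The remaining terms are bounded by \eqref{transfer} and by \eqref{dini} applied to $\nabla u$.
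\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Both laws satisfy Assumption~\ref{ass:S} with indices $\min\{p,2\}$ and $\max\{p,2\}$. They are shear thinning for $p\le2$ and shear thickening for $p\ge2$. Take $\omega(r)=\min\{r,1\}^{\tilde\alpha}$. In either case $\sigma(r)=r^\alpha$ and $\eta(r)=r^{\alpha(p-1)}$ for $r\le1$, and the condition $\tilde\alpha<2\gamma/m$ is equivalent to $\alpha<2\gamma/p$. The boundary condition on $F$ gives $\|F\|\le C\|F\|_{C^{\alpha(p-1)}(\overline\Omega)}$.

Hence Theorem~\ref{thm:main}(c) applies. By \eqref{JN} and Campanato's theorem \cite{Cam}, the $\BMO_\omega$ seminorm controls the $C^{\tilde\alpha}(\overline\Omega)$ seminorm. The mean of $\pi$ is zero, and the mean of $\nabla(u-u_0)$ is controlled by \eqref{energy}. This proves the estimate. Finally, $Du$ is continuous, $\|Du\|_{\bBMO_\omega}$ is finite and $\omega(0+)=0$. So $[Du\,\nu]\cdot\tau=0$ on $\partial\Omega$.
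\end{proof}

\end{document}
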